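\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^5}
\newcommand{\lc}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Maps into the tube over the future light cone]{On CR maps from the five-sphere into the tube over the future light cone: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiter and Son classified the $C^2$-smooth CR maps from the sphere in $\CC^3$ into the tube over the future light cone in $\CC^4$. We give a short proof of their theorem. Restricting the complexified mapping equation to a complex line determines a transversal map up to at most two scalar functions, and an elementary functional equation then determines these functions. The proof uses neither the CR Ahlfors tensor nor any result on holomorphic isometries.
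\end{abstract}
\maketitle

\section{Introduction}

For $z,\chi\in\CC^2$, viewed as row vectors, put $z\cdot\chi=z_1\chi_1+z_2\chi_2$. This paper concerns CR maps from the Heisenberg hypersurface
\[
\HH=\{(z,w)\in\CC^3 \mid \Im w=|z|^2\},
\]
which is the sphere with one point removed, into the hypersurface
\[
\lc=\{(z,\zeta,w)\in\CC^4\mid \rho'=0,\ |\zeta|<1\},\quad
\rho'=(1-|\zeta|^2)\Im w-|z|^2-\Re(\bar\zeta\, z\cdot z).
\]
The latter is locally equivalent to the tube over the future light cone, and to the smooth boundary part of the type IV domain $D^{\mathrm{IV}}_4$.

The corresponding problem for maps between spheres was studied by Webster \cite{We}, Faran \cite{Fa}, Huang \cite{Hu}, and many others. Maps from the ball $\mathbb{B}^N$ into $D^{\mathrm{IV}}_{N+1}$ with some boundary regularity were classified by Xiao--Yuan \cite{XY} for $N\geq4$, and by Reiter--Son for $N=2$ in \cite{RS22} and for $N=3$ in \cite{RS24}. Hien--Reiter--Son \cite{HRS} later treated hyperquadrics of positive signature. Our aim is to simplify the proof of the main theorem of \cite{RS24}.

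By a \emph{local automorphism} of a real hypersurface we mean a biholomorphic map between neighborhoods of two of its points which preserves the hypersurface. Germs $(H,p)$ and $(\tilde H,q)$ of CR maps from $\HH$ into $\lc$ are \emph{equivalent} if $\tilde H=\gamma\circ H\circ\psi^{-1}$ for local automorphisms $\psi$ of $\HH$ and $\gamma$ of $\lc$ with $\psi(p)=q$. The map $H$ is \emph{CR transversal} at $p$ if $dH(T_p\HH)$ is not contained in the complex tangent space of $\lc$ at $H(p)$.

\begin{theorem}[Reiter--Son \cite{RS24}]\label{main}
Let $U\subset\HH$ be open and connected, and let $H\colon U\to\lc$ be a CR map of class $C^2$.
\begin{enumerate}[(a)]
\setlength{\itemsep}{3pt}
\item If $H$ is CR transversal at some point, then it is CR transversal at every point of $U$. The germs $(H,q)$, $q\in U$, all lie in one equivalence class, and this class contains the germ at the origin of exactly one of the maps
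\begin{enumerate}[(i)]
\setlength{\itemsep}{3pt}
\item $\ell(z,w)=(z,0,w)$,
\item $r(z,w)=\dfrac{(z+iw\,zA,\ 2\,zA\cdot z,\ w)}{1-w^2}$, where $A=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$,
\item $\iota(z,w)=\dfrac{2\,(z,w,w)}{1+\sqrt{1-4w^2-4i\,z\cdot z}}$.
\end{enumerate}
\item If $H$ is nowhere CR transversal, then each of its germs is equivalent to a germ $(z,w)\mapsto(0,\phi(z,w),0)$, where $\phi$ is a CR function of class $C^2$ with $\phi(0)=0$.
\end{enumerate}
\end{theorem}

The connectedness of $U$ is implicit in \cite{RS24} and is clearly necessary. All equivalences constructed below are given by birational maps.

The proof in \cite{RS24} branches according to a coefficient $\lambda$ of a normal form. For $\lambda=0$, it determines $H$ and $H_w$ along $\{w=0\}$, derives a system of holomorphic equations, and solves the system by elimination. For $\lambda\neq0$, it shows that the geometric rank vanishes. It then uses the CR Ahlfors tensor and a theorem of Huang--Lu--Tang--Xiao \cite{HLTX} to conclude that $H$ is an isometry, and finally applies the classification of isometries in \cite{XY}.

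We replace both branches by a single identity, equation \eqref{e:key}. For fixed $(z,w)$, it is an identity between explicit functions on a complex line, and the components of $H(z,w)$ appear in it as constants. It yields $H$ up to one or two scalar factors, which are then found from Lemma~\ref{lem:R}. Apart from classical function theory, we quote Lewy's extension theorem and Lamel's reflection principle to obtain analyticity, and the Kaup--Zaitsev description of the local automorphisms of $\lc$ to tell the three maps apart.

Several ingredients come from earlier work. The normalization is a weaker form of the one in \cite{RS22,RS24}, which follows Huang \cite{Hu}. The auxiliary function $\Psi$, the formulas for $f(z,0)$ and $g(z,0)$, and the step of setting the conjugate variable $\bar w$ equal to zero all occur in \cite{RS24}. The irrationality of a square root is also used there, to show that the geometric rank vanishes when $\lambda\ne0$; here it gives the shape of the whole map. The study of a map along complex lines and Segre varieties goes back to Webster and Faran \cite{We,Fa}.

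Section~\ref{sec:2} describes the target and the automorphisms we need. Section~\ref{sec:3} deals with transversality, regularity, and normalization. Theorem~\ref{main} is proved in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

\subsection{The tube over the future light cone}
We use the classical realization of $\lc$ in a quadric. Let $\ip{\cdot}{\cdot}$ be a scalar product of signature $(4,2)$ on $\RR^6$, extended complex \emph{bilinearly} to $\CC^6$, and let $\mathcal{Q}\subset\mathbb{CP}^5$ be its null quadric. A \emph{frame} consists of real orthonormal vectors $e_1,e_2$ and of vectors $n,m\in\CC^6$ orthogonal to them, such that
\[
\ip{m}{\bar n}=\tfrac i2,\qquad
\ip{n}{n}=\ip{n}{\bar n}=\ip{m}{m}=\ip{m}{\bar m}=\ip{m}{n}=0.
\]
Then $n,\bar n,m,\bar m,e_1,e_2$ is a basis of $\CC^6$.

\begin{lemma}\label{lem:frame}
Suppose that $n,\bar n$ are linearly independent and $\ip{n}{n}=\ip{n}{\bar n}=0$. Then there are real orthonormal vectors $e_1,e_2$ orthogonal to $n$, and for every such pair, $n,e_1,e_2$ can be completed to a frame.
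\end{lemma}

\begin{proof}
The real plane $E$ spanned by $\Re n$ and $\Im n$ is totally isotropic, so $E^\perp/E$ is a positive definite plane. This gives $e_1,e_2$. Their orthogonal complement has signature $(2,2)$ and contains $E$. It therefore contains a totally isotropic plane $E'$ dual to $E$. Take $m\in E'\otimes\CC$ with $\ip{m}{n}=0$ and $\ip{m}{\bar n}=i/2$.
\end{proof}

Given a frame, put
\begin{equation}\label{e:X}
X(z,\zeta,w)=n+z_1e_1+z_2e_2-\zeta\bar n+wm-(w\zeta+i\,z\cdot z)\,\bar m.
\end{equation}
Expanding the products gives
\begin{equation}\label{e:XX}
\ip{X}{X}=0,\qquad \ip{X}{\overline X}=-\rho'.
\end{equation}
Thus $[X]$ identifies $\CC^4$ with the open part of $\mathcal Q$ where the coefficient of $n$ is nonzero. In this chart $\lc$ is an open piece of the hypersurface $\{\ip{X}{\overline X}=0\}$, which does not depend on the frame. We fix one frame from now on.

\subsection{Automorphisms}\label{ss:aut}
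The Heisenberg translations act transitively on $\HH$. The origin is fixed by the automorphisms $(z,w)\mapsto(s\,zV,s^2w)$, with $s>0$ and $V$ unitary, and by the local automorphisms
\[
\psi_{c,t}(z,w)=\frac{(z+cw,\ w)}{1-2i\,z\cdot\bar c-(t+i|c|^2)w},\qquad c\in\CC^2,\ t\in\RR.
\]

Let $Z\in\lc$. The coefficients of $(n,\bar n)$ in $X(Z)$ and $\overline{X(Z)}$ are $(1,-\zeta)$ and $(-\bar\zeta,1)$, so these two vectors are independent. By \eqref{e:XX} and Lemma~\ref{lem:frame}, there is a second frame with $n'=X(Z)$. The transition to the chart of any such frame is a local automorphism of $\lc$ sending $Z$ to $0$. For example, replacing $m$ by $m+tn$ with $t\in\RR$ gives
\[
\gamma_t(z,\zeta,w)=\frac{\bigl(z,\ \zeta-t(w\zeta+i\,z\cdot z),\ w\bigr)}{1-tw}.
\]
We shall also use the following pairs of linear automorphisms of $\HH$ and $\lc$, where $s>0$, $\theta\in\RR$, and $P\in\mathrm O(2)$:
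\begin{equation}\label{e:scale}
\psi(z,w)=(se^{i\theta}zP,\ s^2w),\qquad
\gamma(z,\zeta,w)=(se^{i\theta}zP,\ e^{2i\theta}\zeta,\ s^2w).
\end{equation}

The next statement is the case of the domain $D^{\mathrm{IV}}_4$, with compact dual $\mathcal Q$, of the main result of \cite{KZ}. It is needed only in Section~\ref{ss:end}.

\begin{theorem}[Kaup--Zaitsev {\cite[Section 4]{KZ}}]\label{thm:KZ}
Every germ $\gamma$ of a local automorphism of $\lc$ extends to an automorphism of $\mathcal Q$. That is, $[X\circ\gamma]=[TX]$ for a linear map $T$ of $\CC^6$ preserving $\ip{\cdot}{\cdot}$.
\end{theorem}

\section{Transversality, regularity, and normalization}\label{sec:3}

In this section $H=(f,\phi,g)$, with $f=(f_1,f_2)$, is a germ of a CR map of class $C^2$ from $\HH$ into $\lc$. By Section~\ref{ss:aut}, we may assume that it is a germ at $0$ and that $H(0)=0$. By Lewy's extension theorem (see \cite{BER}), for small $\varepsilon>0$ the map $H$ extends holomorphically to
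\[
\Omega=\{(z,w)\mid |z|^2<\Im w,\ |w|<\varepsilon\},
\]
and the extension is of class $C^2$ up to $\HH$. Transversality at $0$ means that $g_w(0)\neq0$.

\subsection{Transversality}

\begin{lemma}\label{lem:hopf}
Either $f\equiv0$ and $g\equiv0$, or $g_z(0)=0$ and $g_w(0)>0$.
\end{lemma}

\begin{proof}
On $\HH$ we have
\[
(1-|\phi|^2)\Im g=|f|^2+\Re(\bar\phi\,f\cdot f)\geq(1-|\phi|)|f|^2,
\]
and hence $\Im g\geq|f|^2/2$. In particular, $\Im g|_{\HH}$ has a minimum at $0$, so $g_z(0)=0$ and $g_w(0)$ is real. Each slice $\{w=\text{const}\}$ of $\Omega$ is a ball with boundary in $\HH$, so $\Im g\geq0$ on $\Omega$ by the minimum principle. If $\Im g$ vanishes at a point of $\Omega$, then $g\equiv0$, and therefore $f\equiv0$. Otherwise, Hopf's lemma for $\Im g(0,w)$ on the upper half-disc gives $g_w(0)>0$.
\end{proof}

\subsection{Regularity}
We need the following case of Lamel's reflection principle.

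\begin{theorem}[Lamel {\cite[Theorem 2]{La}}]\label{thm:La}
Let $M\subset\CC^N$ and $M'\subset\CC^{N'}$ be real-analytic hypersurfaces, and let $\rho'$ be a real-analytic defining function of $M'$. Let $H\colon M\to M'$ be a CR map of class $C^k$ which, near $p\in M$, extends continuously to a holomorphic map on one side of $M$. Let $G=\rho'_Z\circ H$, where $\rho'_Z$ is the complex gradient. If $G(p)$ and the derivatives of $G$ at $p$ of order at most $k$ along CR vector fields span $\CC^{N'}$, then $H$ extends holomorphically to a neighborhood of $p$.
\end{theorem}

\begin{lemma}\label{lem:reg}
If $H$ is transversal at $0$, then it extends holomorphically to a neighborhood of $0$, and
\begin{equation}\label{e:levi}
f_{z_j}(0)\cdot\overline{f_{z_k}(0)}=g_w(0)\,\delta_{jk}.
\end{equation}
\end{lemma}

\begin{proof}
The CR vector fields of $\HH$ are spanned by $L_j=\partial_{\bar z_j}-2iz_j\partial_{\bar w}$, $j=1,2$, and in our case
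\[
G=\Bigl(-\bar f-\bar\phi f,\ \ -\bar\phi\,\Im g-\tfrac12\,\bar f\cdot\bar f,\ \ \tfrac1{2i}(1-|\phi|^2)\Bigr).
\]
Since $H(0)=0$, $g_z(0)=0$, and $L_jH=0$, we have at the origin
\[
G=\bigl(0,0,\tfrac1{2i}\bigr),\qquad
L_kG=\bigl(-\overline{f_{z_k}},0,0\bigr),\qquad
L_1^2G=\bigl(*,-\overline{f_{z_1}\cdot f_{z_1}},0\bigr).
\]
Applying $\bar L_j$ to $\rho'\circ H=0$ gives $G\,(\bar L_jH)^t=0$. Applying $L_k$ to this at $0$ and using $L_k\bar L_jH=2i\delta_{jk}H_w$, we obtain \eqref{e:levi}. Hence, after composing $H$ with a linear automorphism of $\HH$, we may assume that $f_z(0)$ is the identity matrix $I$. The vectors $G,L_1G,L_2G,L_1^2G$ then span $\CC^4$ at $0$, and Theorem~\ref{thm:La} applies.
\end{proof}

\subsection{Normalization}

\begin{proposition}\label{prop:norm}
Every transversal germ is equivalent to a holomorphic germ at the origin which satisfies, for some $\lambda\in\CC$,
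\begin{equation}\label{e:norm}
\begin{gathered}
H(z,w)=(z,\lambda w,w)+O(2),\\
\Im(\phi_{z_1z_1}+\phi_{z_2z_2})(0)=0,\qquad \Re g_{ww}(0)=0.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
As above, we may assume that $H$ is holomorphic and $f_z(0)=I$. Put $c_j=\phi_{z_j}(0)$. By \eqref{e:X},
\[
(X\circ H)_{z_j}(0)=e_j-c_j\bar n=e_j'+\bar c_jn,\qquad\text{where } e_j'=e_j-c_j\bar n-\bar c_jn.
\]
The vectors $e_1',e_2'$ are real, orthonormal, and orthogonal to $n$, so $n,e_1',e_2'$ can be completed to a frame. In the chart of that frame, $f_z(0)=I$, $\phi_z(0)=0$, and $g_z(0)=0$. Also $g_w(0)=1$, by \eqref{e:levi}. Replacing $H$ by $H\circ\psi_{c,0}$ with $c=-f_w(0)$, we obtain the first line of \eqref{e:norm}.

The next two changes keep the linear part. Passing to $\gamma_t\circ H$ adds $-4it$ to $(\phi_{z_1z_1}+\phi_{z_2z_2})(0)$. Passing to $H\circ\psi_{0,t'}$ leaves $H(z,0)$ unchanged and adds $2t'$ to $g_{ww}(0)$. Suitable real $t$ and $t'$ give the second line.
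\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:4}

\subsection{The mapping equation}
Let $H$ be a holomorphic germ satisfying \eqref{e:norm}, and put
\[
\Psi=g\phi+i\,f\cdot f.
\]
For a holomorphic germ $h$, write $\bar h(\chi,\tau)=\overline{h(\bar\chi,\bar\tau)}$. Unless other arguments are shown, functions without a bar are evaluated at $(z,w)$, and functions with a bar at $(\chi,\tau)$. The real-analytic function $2i\,\rho'\circ H$ vanishes on $\HH$, so it is divisible by $w-\bar w-2i|z|^2$. Complexifying, we get
\begin{equation}\label{e:me}
g-\bar g-2i\,f\cdot\bar f-\Psi\bar\phi+\phi\bar\Psi=(w-\tau-2i\,z\cdot\chi)\,Q(z,w,\chi,\tau),
\end{equation}
with $Q$ holomorphic on $D\times D$ for some polydisc $D\subset\CC^3$ centered at $0$. Setting $\chi=0$ and $\tau=0$ gives
\begin{equation}\label{e:S}
g=Sw,\qquad\text{where } S(z,w)=Q(z,w,0,0).
\end{equation}
By \eqref{e:norm}, $S(0)=1$ and $\Re S_w(0)=0$.

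\begin{lemma}\label{lem:segre}
Put $u(z)=S(z,0)$. Then $u=1+i\bar\lambda u^2\,z\cdot z$, and there is a real symmetric matrix $B$ of trace zero such that
\[
H(z,0)=(uz,\ u^2\,zB\cdot z,\ 0),\qquad \Psi(z,0)=iu^2\,z\cdot z.
\]
\end{lemma}

\begin{proof}
By \eqref{e:S}, $g(z,0)=0$. Put $w=0$ in \eqref{e:me} and compare the terms linear in $(\chi,\tau)$:
\[
-\tau-2i\,f(z,0)\cdot\chi-\bar\lambda\tau\,\Psi(z,0)=-(\tau+2i\,z\cdot\chi)\,u.
\]
Thus $f(z,0)=uz$, $\Psi(z,0)=iu^2\,z\cdot z$, and $u=1+\bar\lambda\Psi(z,0)$.

Write $\phi(z,0)=u^2b(z)$ and $z^\perp=(-z_2,z_1)$. For $w=\tau=0$ and $\chi=tz^\perp$, equation \eqref{e:me} reduces to $\Psi\bar\phi=\phi\bar\Psi$, that is, to
\[
\bar b(tz^\perp)=-t^2\,b(z).
\]
Hence $b$ is a quadratic form $zB\cdot z$, and its symmetric matrix satisfies $B_{22}=-\overline{B_{11}}$ and $B_{12}\in\RR$. The trace $2i\Im B_{11}$ of $B$ is real by \eqref{e:norm}. So the trace is zero and $B$ is real.
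\end{proof}

We now derive the identity on which the proof rests. Put $v(\chi)=1/\bar u(\chi)$, so that
\begin{equation}\label{e:v}
v^2=v+i\lambda\,\chi\cdot\chi.
\end{equation}
Set $\tau=0$ in \eqref{e:me}, insert Lemma~\ref{lem:segre} for the barred functions, multiply by $v^2$, and use \eqref{e:v}. The result is
\begin{multline}\label{e:key}
v(\chi)\,(g-2i\,f\cdot\chi)-\bigl[\Psi\,\chi B\cdot\chi+i(\phi-\lambda g)\,\chi\cdot\chi\bigr]\\
=(w-2i\,z\cdot\chi)\,v(\chi)^2\,Q(z,w,\chi,0).
\end{multline}
For fixed $(z,w)$, the left side therefore vanishes on the complex line
\[
\Lambda=\{\chi\in\CC^2\mid 2i\,z\cdot\chi=w\},
\]
as long as $(\chi,0)\in D$. Call $(z,w)\in D$ \emph{generic} if $w\neq0$, $z\cdot z\notin\{0,i\lambda w^2\}$, and $\Lambda$ contains a point $\chi$ with $(\chi,0)\in D$. The generic points form a nonempty open set, so a holomorphic identity that holds at these points holds on $D$.

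Both cases below end with the following lemma.

\begin{lemma}\label{lem:R}
Let $R(z,w)$ be a holomorphic germ at $0$ with $\Re R_w(0)=0$. If $w\bar R=\tau R$ whenever $w-\tau=2i\,z\cdot\chi$, then $R\equiv0$.
\end{lemma}

\begin{proof}
Taking $\chi=0$ and $\tau=w$ gives $R(z,w)=\bar R(0,w)$. So $R$ depends only on $w$ and has real Taylor coefficients. Then $wR(\tau)=\tau R(w)$ for all small $w$ and $\tau$. Hence $R=cw$ with $c$ real, and $c=\Re R_w(0)=0$.
\end{proof}

Passing from $H$ to $\gamma\circ H\circ\psi^{-1}$, with $\gamma$ and $\psi$ as in \eqref{e:scale}, preserves \eqref{e:norm} and replaces $(\lambda,B)$ by $(s^{-2}e^{2i\theta}\lambda,\ s^{-2}P^tBP)$. We may therefore assume that we are in one of the following two cases.

\subsection{Case 1: $\lambda=0$ and $B=2A$}
We show that $H=r$. Here $v=1$, so the left side of \eqref{e:key} is a polynomial of degree at most two in $\chi$. At a generic point it vanishes on $\Lambda$, so $Q(z,w,\chi,0)$ is an affine function of $\chi$. Thus
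\[
g-2i\,f\cdot\chi-2\Psi\,\chi A\cdot\chi-i\phi\,\chi\cdot\chi=(w-2i\,z\cdot\chi)(S+2\,k\cdot\chi),
\]
with $k=(k_1,k_2)$ holomorphic in $(z,w)\in D$. The left side has no term in $\chi_1\chi_2$. Hence $z_1k_2+z_2k_1=0$, and $k=K\,zA$ for a holomorphic function $K$. The other coefficients give
\begin{equation}\label{e:shape1}
f=Sz+iKw\,zA,\qquad \phi=2K\,zA\cdot z,\qquad g=Sw,\qquad \Psi=iK\,z\cdot z.
\end{equation}
The definition of $\Psi$ now reads
\begin{equation}\label{e:KS}
K+w^2K^2=S^2.
\end{equation}
In particular, $K(0)=1$ and $K_w(0)=2S_w(0)$.

Substitute \eqref{e:shape1} into \eqref{e:me} and use
\[
(z\cdot z)(\chi A\cdot\chi)+(zA\cdot z)(\chi\cdot\chi)=2\,(z\cdot\chi)(zA\cdot\chi).
\]
For $w-\tau=2i\,z\cdot\chi$ we obtain
\begin{equation}\label{e:case1}
Sw-\bar S\tau-(S\bar S+K\bar Kw\tau)(w-\tau)+2K\bar K\,(w\bar R-\tau R)\,zA\cdot\chi=0,
\end{equation}
where $R=S/K-1$. Taking $\chi=0$ and $\tau=w$ gives $S(z,w)=\bar S(0,w)$. So $S$ depends only on $w$, and by \eqref{e:KS} so does $K$. With $w$ and $\tau$ fixed, the function $zA\cdot\chi=z_1\chi_1-z_2\chi_2$ is not constant on $\{2i\,z\cdot\chi=w-\tau\}$, while every other term in \eqref{e:case1} is constant. Hence $w\bar R=\tau R$. Since $R_w(0)=-S_w(0)$, Lemma~\ref{lem:R} gives $K=S$. By \eqref{e:KS}, $S=1/(1-w^2)$, and so $H=r$.

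Conversely, $K=S=1/(1-w^2)$ satisfies \eqref{e:KS} and \eqref{e:case1}, so $r$ does map $(\HH,0)$ into $\lc$.

\subsection{Case 2: $\lambda=1$, or $\lambda=0$ and $B=0$}
We show that $H=\iota$ or $H=\ell$, respectively. Fix a generic point $(z,w)$ and parametrize $\Lambda$ by
\[
\chi=\frac{w}{2i\,z\cdot z}\,z+tz^\perp,\qquad\text{so that}\quad
\chi\cdot\chi=-\frac{w^2}{4\,z\cdot z}+t^2\,z\cdot z.
\]
We claim that both $g-2i\,f\cdot\chi$ and the square bracket in \eqref{e:key} vanish on $\Lambda$. By \eqref{e:key}, it suffices to show this for one of them.

If $\lambda=0$ and $B=0$, then $g-2i\,f\cdot\chi=i\phi\,\chi\cdot\chi$ on $\Lambda$, and the coefficient of $t^2$ gives $\phi=0$. If $\lambda=1$, then by \eqref{e:v}
\[
(2v-1)^2=1+4i\,\chi\cdot\chi=\Bigl(1-\frac{iw^2}{z\cdot z}\Bigr)+4i\,(z\cdot z)\,t^2.
\]
This polynomial in $t$ has two simple zeros, so $v$ is not a rational function of $t$. But \eqref{e:key} would express $v$ as one if $g-2i\,f\cdot\chi$ did not vanish identically on $\Lambda$. The claim follows.

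The affine function $g-2i\,f\cdot\chi$ is thus a multiple of $w-2i\,z\cdot\chi$, which means that $f=Sz$. The square bracket is a quadratic form in $\chi$ vanishing on a line that misses the origin, so its matrix $\Psi B+i(\phi-\lambda g)I$ is zero. Taking the trace gives $\phi=\lambda g$. Therefore
\begin{equation}\label{e:shape2}
H=S\,(z,\lambda w,w),\qquad \Psi=S^2(\lambda w^2+i\,z\cdot z).
\end{equation}
Substitute \eqref{e:shape2} into \eqref{e:me} and divide by $S\bar S$. For $w-\tau=2i\,z\cdot\chi$ we obtain
\begin{equation}\label{e:case2}
w\bar R=\tau R,\qquad\text{where now } R=\frac{1+\lambda\Psi}{S}-1.
\end{equation}
Again $R_w(0)=-S_w(0)$, so $R\equiv0$ by Lemma~\ref{lem:R}. That is,
\[
S=1+\lambda S^2(\lambda w^2+i\,z\cdot z),\qquad S(0)=1.
\]
For $\lambda=0$ this gives $S=1$ and $H=\ell$. For $\lambda=1$ it gives
\[
S=\frac{2}{1+\sqrt{1-4w^2-4i\,z\cdot z}}
\]
and $H=\iota$. Conversely, $R=0$ satisfies \eqref{e:case2}, so $\ell$ and $\iota$ do map $(\HH,0)$ into $\lc$.

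\subsection{End of the proof}\label{ss:end}
Let $H\colon U\to\lc$ be as in Theorem~\ref{main}. The set of points at which $H$ is transversal is open. At any other point, Lemma~\ref{lem:hopf} shows that the germ of $H$ is equivalent to a germ $(0,\phi,0)$. Such a germ takes its values in a complex curve contained in $\lc$, so it is not transversal at any nearby point. As $U$ is connected, $H$ is transversal either everywhere or nowhere, and in the latter case (b) holds.

Suppose that $H$ is transversal everywhere. We have shown that each germ $(H,q)$ is holomorphic and equivalent to $\ell$, $r$, or $\iota$. Let $W\subset\CC^6$ be the linear span of the values of $X\circ H$ on a small connected neighborhood of $q$ in $\CC^3$, and let $d(H,q)$ be the rank of $\ip{\cdot}{\cdot}$ on $W$. By Theorem~\ref{thm:KZ}, equivalent germs have the same $d$. By the identity theorem, $d(H,q)$ is locally constant in $q$, and hence constant on $U$.

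It remains to see that $d$ separates the three maps. Up to sign, the components of $X\circ H$ are $1,f_1,f_2,\phi,g,\Psi$.
\begin{enumerate}[(i)]
\setlength{\itemsep}{3pt}
\item For $\ell$ they are $1,z_1,z_2,0,w,i\,z\cdot z$. The only linear relation is $\phi=0$, so $W=m^\perp$. Since $m$ is null, $d=4$.
\item For $r$, after multiplication by $1-w^2$, they are
\[
1-w^2,\quad z_1(1+iw),\quad z_2(1-iw),\quad 2(z_1^2-z_2^2),\quad w,\quad i(z_1^2+z_2^2).
\]
These are linearly independent, so $d=6$.
\item For $\iota$ they are $1,Sz_1,Sz_2,Sw,Sw,S-1$, with $S$ irrational. The only linear relation is $\phi=g$, so $W=(m+\bar n)^\perp$. Since $\ip{m+\bar n}{m+\bar n}=i\neq0$, we get $d=5$.
\end{enumerate}
Thus $\ell$, $r$, and $\iota$ are pairwise inequivalent, and all the germs $(H,q)$, $q\in U$, are equivalent to the same one of them. This proves (a). \qed

\end{document}
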